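\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Larger deletion codes from a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon, Bourla, Graham, He, and Kravitz proved that, for fixed $k,\alpha\ge 2$, there are codes of length $n$ over $\alpha$ letters that correct $k$ deletions and have size $\Omega_{\alpha,k}(\alpha^n\log n/n^{2k})$. This exceeds Levenshtein's greedy bound by a factor of $\log n$. We give a short, self-contained proof of their theorem, which in fact gains a factor of $\sqrt{n/\log n}$. We start from a random linear hash of substring counts, which En Gad recently used to obtain a still larger gain, and we separate words with equal hash values by one explicit parity bit. The proof needs no triangle count, no theorem on locally sparse graphs, and no analysis of odd cycles.
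\end{abstract}

\section{Introduction}

A channel that drops letters is harder to protect against than one that merely changes them, because a dropped letter displaces everything after it. The basic extremal problem, which goes back to Levenshtein~\cite{Le}, asks how many messages can be sent safely when a fixed number of letters are lost at unknown places.

To be precise, a set $C\subseteq[\alpha]^n$ is a \emph{$k$-deletion code} if no two of its words have a common subsequence of length $n-k$. Let $D_\alpha(n,k)$ be the largest size of such a set. Levenshtein's bounds for the binary alphabet are
\[
\Omega_k\left(\frac{2^n}{n^{2k}}\right)\le D_2(n,k)\le O_k\left(\frac{2^n}{n^{k}}\right),
\]
and the lower bound comes from choosing codewords greedily.

When $k=1$, the Varshamov--Tenengolts codes~\cite{VaTe} show that the upper bound has the right order. For $k\ge2$, the order of the greedy bound was first improved by Alon, Bourla, Graham, He, and Kravitz~\cite{ABGHK}, who gained a factor of $\log n$ over every fixed alphabet. En Gad~\cite{EG} has since gained a factor of $n/(\log n)^{O_k(1)}$, which is the best bound we know of. For efficient constructions at or near the greedy bound, see~\cite{GSY,GuHa}.

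The purpose of this paper is to give a simpler proof of the theorem of~\cite{ABGHK}. The argument yields a bound between those of~\cite{ABGHK} and~\cite{EG}.

\begin{theorem}\label{thm:main}
For $n\ge k\ge 2$ and $\alpha\ge 2$, we have
\[
D_\alpha(n,k)=\Omega_{\alpha,k}\left(\frac{\alpha^n}{n^{2k}}\sqrt{\frac{n}{\log n}}\right).
\]
In particular, $D_\alpha(n,k)=\Omega_{\alpha,k}(\alpha^n\log n/n^{2k})$.
\end{theorem}

Like the earlier proofs, ours looks for an independent set in the \emph{$k$-deletion graph} $\Gamma_{n,k,\alpha}$, which joins two distinct words of $[\alpha]^n$ when they have a common subsequence of length $n-k$. The proof in~\cite{ABGHK}, following Jiang and Vardy~\cite{JiVa}, shows that this graph has few triangles and applies a theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AjKoSz}. Its triangle count rests on a lower bound for the distance between words that differ by many isolated edits. The proof in~\cite{EG} labels each word by a random linear hash of its substring counts and shows that, after some words are discarded, each label class is bipartite. To do so, it describes the effect of an edit as a ``bubble'' in the de Bruijn graph, extracts a bounded linearly independent ``witness'' from any component with an odd cycle, and counts the possible witnesses.

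We take from En Gad the hash, the fact that distant edits have additive effects on substring counts, and the plan of two-coloring each label class. The restriction to words without long repeats and the saving from nearby edits appear in both papers. The new step is to write the two-coloring down: \emph{color a word by the parity of the number of its neighbors that have the same label and a lexicographically larger vector of substring counts.} This works because distant edits commute. When we cross an edge inside a label class, typically all the other available moves remain available, and only the move just made is reversed. The count therefore changes by exactly one. Checking this involves only paths of length two, and the only fact about edits that we need to prove is their additivity.

Section~\ref{sec:main} contains the whole proof and relies on no outside results. Subscripts on $O$ and $\Omega$ list the parameters on which the implied constants may depend, and logarithms are taken to base $2$.

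\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first show that a graph on $0$-$1$ vectors has a large independent set if most of its paths of length two extend to parallelograms. We then verify this condition for the deletion graph.

Let $G$ be a graph whose vertex set is a subset of $\{0,1\}^m$. A \emph{corner} of $G$ is an ordered triple $(u,v,w)$ in which $v$ and $w$ are distinct neighbors of $u$. The corner is \emph{closed} if the vector $v+w-u\in\mathbb Z^m$ is a vertex of $G$ adjacent to $v$, and \emph{open} otherwise.

\begin{lemma}\label{lem:parity}
Let $q$ be a positive integer, and let $G$ be a graph on $N$ vectors in $\{0,1\}^m$ with at most $q^2N/2$ open corners. Then $G$ has an independent set of size at least $N/(4q)$.
\end{lemma}

\begin{proof}
Choose $r\in(\mathbb Z/q\mathbb Z)^m$ uniformly at random, and put $h(x)=r\cdot x$. It is standard that $h$ is constant on three given distinct $0$-$1$ vectors with probability $q^{-2}$. Indeed, we can name the vectors $x,y,z$ so that $x_i=y_i\ne z_i$ for some $i$. Then $h(x)-h(y)$ is uniform and does not involve $r_i$, while $h(z)-h(x)$ is uniform conditional on all coordinates of $r$ other than $r_i$.

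We may therefore fix $r$ so that $h$ is constant on at most $N/2$ open corners. Call a vertex \emph{good} if it is not the first entry of any of these corners. At least $N/2$ vertices are good. For each vertex $u$, let
\[
M(u)=\{w-u:\ w\text{ is a neighbor of }u\text{ in }G\text{ and }h(w)=h(u)\},
\]
and let $f(u)$ be the number of vectors in $M(u)$ whose first nonzero coordinate is positive.

Suppose that $u,v$ are adjacent good vertices with $h(u)=h(v)$. Put $\delta=v-u$, so that $\delta\in M(u)$ and $-\delta\in M(v)$. We claim that
\begin{equation}\label{eq:moves}
M(u)\setminus\{\delta\}=M(v)\setminus\{-\delta\}.
\end{equation}
Let $w-u$ belong to the left side. Then $(u,v,w)$ is a corner on which $h$ is constant, and it is closed because $u$ is good. Thus $x=v+w-u$ is a neighbor of $v$, and $h(x)=h(v)$ by linearity, so $w-u=x-v\in M(v)$. Also $w-u\ne-\delta$, since $u$ cannot be the midpoint of the distinct $0$-$1$ vectors $v$ and $w$. This proves one inclusion, and exchanging $u$ and $v$ proves the other.

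Exactly one of $\delta$ and $-\delta$ has a positive first nonzero coordinate, so~\eqref{eq:moves} gives $f(u)-f(v)=\pm1$. Hence $u\mapsto(h(u),\,f(u)\bmod 2)$ properly colors the good vertices with $2q$ colors. The largest color class has size at least $N/(4q)$.
\end{proof}

To apply the lemma, we turn words into vectors. Fix an integer $1\le\lambda<n$. A \emph{substring} of a word is a block of consecutive letters, and a \emph{window} is a substring of length $\lambda+1$. For a word $u$ of any length, let $s(u)$ be the vector, indexed by $[\alpha]^{\lambda+1}$, that counts how often each word occurs as a window of $u$. As in~\cite{ABGHK}, we call $u$ \emph{$\lambda$-repeating} if some substring of length $\lambda$ occurs at two different positions, and \emph{$\lambda$-nonrepeating} otherwise. The next lemma is well known; the injectivity is due to Ukkonen~\cite{Uk}.

\begin{lemma}\label{lem:windows}
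At most $n^2\alpha^{n-\lambda}$ words of $[\alpha]^n$ are $\lambda$-repeating. On the remaining words of $[\alpha]^n$, the map $s$ is injective and its values are $0$-$1$ vectors.
\end{lemma}

\begin{proof}
A $\lambda$-repeating word is determined by the starting positions of two equal substrings of length $\lambda$ and by the $n-\lambda$ letters outside the later one, since the missing letters can be filled in from left to right. This gives the count.

Regard a window as a directed edge from its first $\lambda$ letters to its last $\lambda$ letters. The windows of a $\lambda$-nonrepeating word $u$ form a directed path with no repeated vertex, and $s(u)$ is the indicator vector of its edge set. The edge set determines the path, and the path spells out $u$.
\end{proof}

We describe the edges of $\Gamma_{n,k,\alpha}$ as follows.

\begin{definition}
A \emph{script} $A$ is a list of $k$ instructions ``delete position $i$,'' with distinct $i\in[n]$, and $k$ instructions ``insert the letter $a$ after position $i$,'' with $0\le i\le n$ and $a\in[\alpha]$. The numbers $i$ that appear are the \emph{sites} of $A$. For $u\in[\alpha]^n$, let $u^A\in[\alpha]^n$ be the result of carrying out these instructions. All positions refer to the original word $u$, inserting after position $0$ means inserting at the front, and letters inserted at the same site appear in the order listed.

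Two scripts $A,B$ are \emph{distant} if every site of $A$ differs from every site of $B$ by more than $\lambda$. In this case, $u^{AB}\in[\alpha]^n$ denotes the result of carrying out the instructions of both scripts on $u$.
\end{definition}

There are $O_{\alpha,k}(n^{2k})$ scripts, and two words $u,v\in[\alpha]^n$ have a common subsequence of length $n-k$ exactly when $v=u^A$ for some script $A$. If $A$ and $B$ are distant, then $u^{AB}$ arises from $u^A$ by deleting $k$ letters and inserting $k$ letters, so these two words are equal or adjacent in $\Gamma_{n,k,\alpha}$. Distant scripts also give the parallelograms that Lemma~\ref{lem:parity} asks for.

\begin{lemma}\label{lem:commute}
If $A$ and $B$ are distant scripts and $u\in[\alpha]^n$, then $s(u^{AB})=s(u^A)+s(u^B)-s(u)$.
\end{lemma}

\begin{proof}
List the sites of the two scripts together in increasing order. Whenever consecutive sites $i<j$ belong to different scripts, we have $i+\lambda<j$, so both scripts leave the substring $u_{i+1}\cdots u_{i+\lambda}$ intact. Calling these substrings $z_1,\dots,z_t$, we obtain a factorization
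\[
u=y_0z_1y_1\cdots z_ty_t
\]
in which the scripts change only the words $y_p$, and each $y_p$ is edited by just one script. With $z_0$ and $z_{t+1}$ empty, consecutive pieces $z_py_pz_{p+1}$ overlap in exactly $\lambda$ letters. Every window therefore lies in exactly one piece, and
\[
s(u)=\sum_{p=0}^{t}s(z_py_pz_{p+1}).
\]
The same formula holds for $u^A$, $u^B$, and $u^{AB}$, with the edited words in place of the $y_p$. Each summand is affected by just one script, so $s(u^{AB})-s(u)$ is the sum of $s(u^A)-s(u)$ and $s(u^B)-s(u)$.
\end{proof}

Now set $\lambda=\lceil 8k\log n\rceil$, and assume that $n$ is large enough that $\lambda<n$. Let $G$ be the subgraph of $\Gamma_{n,k,\alpha}$ induced on the $\lambda$-nonrepeating words. By Lemma~\ref{lem:windows}, we may identify each vertex $u$ of $G$ with the $0$-$1$ vector $s(u)$, and at most $\alpha^nn^{2-8k}$ words are missing from $G$.

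\begin{lemma}\label{lem:corners}
The graph $G$ has $O_{\alpha,k}(\alpha^nn^{4k-1}\log n)$ open corners.
\end{lemma}

\begin{proof}
Write each corner as $(u,v,w)=(u,u^A,u^B)$ for some scripts $A,B$. If $A$ and $B$ are not distant, then one of the sites of $B$ is among the at most $2k(2\lambda+1)$ integers within $\lambda$ of a site of $A$. Choosing $u$, then $A$, and then $B$, we see that there are $O_{\alpha,k}(\alpha^n\cdot n^{2k}\cdot\lambda n^{2k-1})$ such corners.

If $A$ and $B$ are distant, put $x=u^{AB}$. Lemma~\ref{lem:commute} gives $s(x)=s(v)+s(w)-s(u)$. In particular $x\ne v$, since $s(w)\ne s(u)$, so $x$ is adjacent to $v$ in $\Gamma_{n,k,\alpha}$. Thus the corner is closed unless $x$ is one of the words missing from $G$. Each such $x$ begins only $O_{\alpha,k}(n^{6k})$ walks $x,v,u,w$ in $\Gamma_{n,k,\alpha}$, so this case contributes $O_{\alpha,k}(\alpha^nn^{2-8k}\cdot n^{6k})=O_{\alpha,k}(\alpha^n)$ open corners.
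\end{proof}

It remains to choose $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n$ bounded in terms of $k$, a code with one word suffices, so we may assume that $\lambda<n$. The graph $G$ has $N\ge\alpha^n/2$ vertices. By Lemma~\ref{lem:corners}, it has at most $q^2N/2$ open corners for some positive integer $q=O_{\alpha,k}(n^{2k-1/2}\sqrt{\log n})$. Independent sets of $G$ are $k$-deletion codes, so Lemma~\ref{lem:parity} gives
\[
D_\alpha(n,k)\ge\frac{\alpha^n}{8q}=\Omega_{\alpha,k}\left(\frac{\alpha^n}{n^{2k}}\sqrt{\frac{n}{\log n}}\right).
\]
The last assertion of the theorem follows because $\sqrt{n/\log n}=\Omega(\log n)$ for $n\ge2$.
\end{proof}

\end{document}
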